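# Hurwitz cycles over curves of positive genus are not tautological

Claude

*Autonomous unpublished manuscript*

Our aim in this article is to prove a conjecture of Lian on the cohomology classes of Hurwitz loci. Let $Z_{g,h,d}$ be the cycle on $\overline{\mathcal M}_g$ obtained by closing up the locus of simply branched covers of degree $d$ of a variable curve of genus $h$. For $h=0$ its class is tautological, by a theorem of Faber and Pandharipande [Fa-Pa1]. For double covers of curves of positive genus this can fail, as Graber and Pandharipande discovered [Gr-Pa]. Van Zelm [vZ] showed that it fails for $Z_{g,1,2}$ whenever $g\ge 12$, and further loci of double covers are treated in [Ar+]. Lian conjectured in [Li: Conjecture 1] that for every $h\ge1$ and $d\ge2$ the class of $Z_{g,h,d}$ is non-tautological for all sufficiently large $g$. He proved this for $h=1$, provided that the $d$-th Fourier coefficient of $\eta^{48}$ is non-zero, a condition of the same nature as Lehmer's conjecture. For $h\ge 2$ his method needs the same hypothesis, and it applies only after marked points have been added to the curve.

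We prove the conjecture as stated, with explicit bounds (Theorem 3.1). *The class of $Z_{g,h,d}$ is not tautological if $h\ge2$ and $g\ge d(h-1)+12$, that is, as soon as there are 22 branch points. Nor is it tautological if $h=1$ and $g\ge12\lfloor d^2/4\rfloor$.* Like all the papers mentioned, we ultimately rely on the holomorphic forms on $\overline{\mathcal M}_{1,n}$. We use them to build a class that recognises covers of elliptic curves, and we apply this class to a tail of a degenerate cover. Only boundary points of codimension 1 of the Hurwitz space then have to be examined, and all their contributions turn out to have the same sign. In the last section we apply the method to curves with an action of any finite group of even order. We also show there that the theorem of Faber and Pandharipande does not extend to pointed Galois covers of the line.

## 0. Preliminaries

We work over $\mathbf C$. Moduli spaces are stacks, Chow groups have rational coefficients, and cohomology has complex coefficients. A cohomology class is *tautological* if it is a linear combination of push-forwards, under gluing maps, of monomials in the $\psi$ and $\kappa$ classes. Such classes have even degree, and they are preserved by push-forward along gluing and forgetful maps. On a product of moduli spaces, a class will be called tautological if it lies in the tensor product of the tautological rings. By [Gr-Pa: Prop. 1], *the pull-back of a tautological class under a gluing map is tautological.*

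We write $\kappa$ for the Arbarello–Cornalba class $\kappa_1$. It is ample [Co], and its pull-back under a gluing map is the sum of the classes $\kappa$ of the factors.

For admissible covers we refer to [Ha-Mu] and [ACV]. We denote by $\overline{\mathcal H}_{g,h,d}$ the normalisation of the stack of simply branched admissible covers $f\colon X\to Y$ of degree $d$, with $X$ connected of genus $g\ge2$ and $Y$ of genus $h$. The branch points are ordered, and their number is $b=2g-2-d(2h-2)$. By passing to Galois closures, this stack is identified in [ACV: 4.2.2] with a union of components of a stack of admissible $S_d$-covers.

We shall use the following properties, which hold for admissible $G$-covers with any finite group $G$ (see [ACV], and [Ek] for the corresponding theory of group actions on stable curves). The stack is smooth and proper, and its map to $\overline{\mathcal M}_{h,b}$ is quasi-finite and flat. Covers with singular target form a divisor with normal crossings, having one local branch for each node of $Y$. The smoothing parameter of that node is a power of a local equation of the branch. In particular, every admissible cover is a limit of smooth ones.

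Let $\phi\colon\overline{\mathcal H}_{g,h,d}\to\overline{\mathcal M}_g$ send a cover to the stable model $X^{st}$ of its source. The fibres of $X\to X^{st}$ are points or trees of rational curves. A smooth curve of genus at least 2 has, up to isomorphism of the target, only finitely many maps of a given degree to curves of positive genus. So for $h\ge 1$ the map $\phi$ is generically finite on each component, and
$$Z_{g,h,d}=\phi_*[\overline{\mathcal H}_{g,h,d}]$$
is an effective cycle of dimension $3h-3+b$ with no component in the boundary. Other conventions about markings change its coefficients by positive factors, which will not matter to us.

The following standard fact is also recorded in [Li].

**Lemma 0.1.** *In an admissible cover $X\to Y$, every node above a non-separating node is non-separating.*

PROOF: If $y$ is non-separating, some section of $\omega_Y$ has non-zero residue at $y$. Its pull-back is a section of $\omega_X$ with non-zero residue at every node above $y$. At a separating node all residues vanish, by the residue theorem. □

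Now let $\overline{\mathcal H}$ be $\overline{\mathcal H}_{g,h,d}$ or a stack of connected admissible $G$-covers with source of genus $g$, and fix $0<k<g$. Consider the stack of covers in $\overline{\mathcal H}$ together with a node that cuts $X$ into a first part of genus $k$ and a second part of genus $g-k$. We call its connected components *cut divisors*.

A cut divisor $D$ is finite étale over the normalisation of a boundary divisor. It is therefore smooth and proper, and its general point has a target with exactly one node. Cutting the source and stabilising gives a map
$$D\to\overline{\mathcal M}_{k,1}\times\overline{\mathcal M}_{g-k,1}.$$
By (0.1) we may also cut the target. This gives a quasi-finite map $\delta$ from $D$ onto a product of two moduli spaces of pointed curves.

The next lemma is a variant of [Sc-vZ: Theorem 2], which we need for individual components.

**Lemma 0.2.** *Let $K$ be the pull-back to $D$ of the class $\kappa$ of $\overline{\mathcal M}_{g-k,1}$. Then $\delta_*(K^m)$ is tautological for every $m\ge 0$.*

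PROOF: Let $D^\circ\subset D$ be the open set where the target has only one node. There the topological type of the cover is constant. After a finite étale base change, $K$ is a sum of classes $\kappa$ of families of smooth pointed curves, each covering one of the two halves of the target.

The log canonical bundle of such a curve is the pull-back of that of the target, twisted by sections lying above the marked points. These sections are disjoint, and their self-intersections are rational multiples of $\psi$ classes of the target. Hence $K=\delta^*\theta$ on $D^\circ$ for a tautological divisor class $\theta$. On $D$ we get $K=\delta^*\theta+\sum a_jD_j$, where the $D_j$ are the components of the normal crossing divisor $D\setminus D^\circ$.

By the self-intersection formula, a monomial in the $D_j$ is a combination of classes pushed forward from normalised strata $S$ (with ordered branches). On $S$, the class in question is a polynomial in the Chern classes of the normal bundles of the branches. Each of these Chern classes is a rational multiple of the pull-back of the class $-\psi-\psi'$ at the corresponding node of the target. Moreover, each component of $S$ is generically finite over the source of a gluing map for the target curve. The lemma now follows from the projection formula. □

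Finally we recall what we need about modular forms. Let $k\ge 12$ be even, put $n=k-1$, and let $S_k$ be the space of cusp forms of weight $k$ for $SL_2(\mathbf Z)$. Write a point of $\mathcal M_{1,n}$ as $\mathbf C/(\mathbf Z+\mathbf Z\tau)$ with marked points $z_1,\dots,z_{n-1},0$. For $F\in S_k$ the form
$$\omega_F=F(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_{n-1}$$
extends to a holomorphic form of top degree on $\overline{\mathcal M}_{1,n}$ (see [Fa-Pa2: §2]). The sesquilinear pairing $\langle F,F'\rangle=\int\omega_F\wedge\overline{\omega_{F'}}$ is a non-zero multiple of a positive definite one.

Let $j(\gamma,\tau)$ be the usual automorphy factor, and put
$$P_mF=m^{k-1}\sum_\gamma j(\gamma,\tau)^{-k}F(\gamma\tau).$$
Here $\gamma$ runs over the *primitive* integer matrices of determinant $m$, modulo left multiplication by $SL_2(\mathbf Z)$.

**Lemma 0.3.** *If $M\le\dim S_k$, then the operators $P_1,\dots,P_M$ on $S_k$ are linearly independent.*

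PROOF: The Hecke operators are $T_m=\sum_{t^2\mid m}t^{k-2}P_{m/t^2}$, so it is enough to treat $T_1,\dots,T_M$. The first Fourier coefficient of $T_mF$ is the $m$-th coefficient of $F$. The first $M$ coefficients are linearly independent on $S_k$, because $S_k$ contains a form vanishing at the cusp to each of the orders $1,\dots,\dim S_k$. □

Note that $\dim S_{12M}=M$.

## 1. A class which recognises covers of elliptic curves

Throughout this section $k\ge12$ is even and $n=k-1$. Let
$$\xi\colon\overline{\mathcal M}_{1,n}\times\overline{\mathcal M}_{1,n}\to\overline{\mathcal M}_k$$
be the map that glues $(E_1,p_1,\dots,p_n)$ to $(E_2,p'_1,\dots,p'_n)$ by identifying each $p_i$ with $p_i'$. It has codimension $n$. To a tensor $\alpha=\sum_iF_i\otimes\overline{F_i'}\in S_k\otimes\overline{S_k}$ we attach the classes
$$\omega_\alpha=\sum_i\omega_{F_i}\otimes\overline{\omega_{F_i'}},\qquad\beta_\alpha=\xi_*\omega_\alpha\in H^{4k-4}(\overline{\mathcal M}_k).$$
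Thus $\beta_\alpha$ can be integrated over cycles of dimension $2k-2$, which is the dimension of the cycles $Z_{k,1,e}$.

For an endomorphism $A$ of $S_k$ we put $\alpha(A)=\sum_i\langle F_i,AF_i'\rangle$. As the pairing is non-degenerate, every antilinear form on $\operatorname{End}(S_k)$ arises in this way.

The following is a dual form of the arguments of [vZ] and [Ar+].

**Lemma 1.1.** *i) The class $\beta_\alpha$ is orthogonal to all tautological classes.*

*ii) The pull-back of $\beta_\alpha$ under the gluing map of any boundary divisor is zero. In particular, $\beta_\alpha$ has integral zero over every cycle supported in the boundary.*

PROOF: The pull-back by $\xi$ of a tautological class has only even Künneth components. As $n$ is odd, this gives i).

For ii) we use the excess intersection formula for two gluing maps [Gr-Pa: Appendix A]. It expresses the pull-back of $\xi_*\omega_\alpha$ to a boundary divisor as a sum of push-forwards of classes of two kinds.

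If the node defining the divisor is one of the $n$ nodes created by $\xi$, the class is $(-\psi-\psi')\,\omega_\alpha$. This is zero, since $\overline{\mathcal M}_{1,n}$ has dimension $n$ and so carries no cohomology of type $(n+1,1)$ or $(1,n+1)$. Otherwise the class is the restriction of $\omega_\alpha$ to a boundary divisor of one of the two factors. This is zero as well, since that divisor has dimension $n-1$. □

To integrate $\beta_\alpha$ over a component of $Z_{k,1,e}$ we must know where that component meets the image of $\xi$. Fix $d\ge2$. Let $U\subset\mathcal M_{1,n}$ be the dense open set of those $(E,p_1,\dots,p_n)$ for which no non-zero divisor $\sum a_ip_i$ with all $|a_i|\le d$ is principal.

**Lemma 1.2.** *Let $f\colon X\to Y$ be an admissible cover of degree $e\le d$ of a curve of arithmetic genus 1. Suppose that $X^{st}$ is the curve $E_1\cup E_2$ associated to a point of $U\times U$. Then $Y$ has a smooth component $E$ of genus 1, the components above $E$ are exactly $E_1$ and $E_2$, and $f(p_i)=f(p_i')$ for all $i$.*

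PROOF: We regard $E_1$ and $E_2$ as components of $X$. All the other components are rational and are contracted in $X^{st}$.

Suppose first that $Y$ has no smooth component of genus 1, so that it contains a cycle of rational curves. In the dual graph of the inverse image of this cycle every vertex has valence at least 2, so that graph contains a cycle too. The inverse image therefore cannot be entirely contracted. Hence one of the two elliptic components, say $E_1$, lies above a component $P$ of the cycle.

On the normalisation of $P$, choose a coordinate whose zero and pole are the two points at which $P$ is attached to the cycle. Its pull-back to $E_1$ is a non-constant function of degree at most $d$. By (0.1), its zeros and poles are non-separating nodes of $X$, so they are among the $p_i$. This contradicts the definition of $U$.

Thus $Y$ consists of a smooth curve $E$ of genus 1 with rational trees attached. No rational curve lies above $E$, so we may assume that $E_1$ does. Each $p_i$ is joined to $p_i'$ by a chain of rational curves, possibly empty, and such a chain maps into a single one of the trees.

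If $E_2$ also lay above a tree, all the $p_i$ would map to the point where this tree meets $E$. Then $e(p_1-p_2)$ would be principal, which is again excluded. So $E_2$ lies above $E$, and the chains show that $f(p_i)=f(p_i')$. □

Let $I\subset\mathcal M_{1,n}\times\mathcal M_{1,n}$ be the locus of pairs for which there are non-constant maps $f_1\colon E_1\to E$ and $f_2\colon E_2\to E$ to a common curve of genus 1 such that
$$\deg f_1+\deg f_2\le d,\qquad f_1(p_i)=f_2(p_i')\ \text{ for all } i.$$
It is finite over each factor. We call the closure of an $n$-dimensional component of $I$ an *isogeny correspondence*. That these act through Hecke operators was observed, for $n=11$, in [Li].

**Lemma 1.3.** *Let $C$ be an isogeny correspondence given by maps of degrees $d_1$ and $d_2$. There are a divisor $m$ of $d_1d_2$ and a constant $c>0$ such that $\int_C\omega_\alpha=c\,\alpha(P_m)$ for all $\alpha$.*

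PROOF: Take $p_n$ and $p_n'$ as origins, and use $f_1$ and $f_2$ to identify the universal covers of $E_1$, $E_2$ and $E$. Then $E_1=\mathbf C/\Lambda_1$ and $E_2=\mathbf C/\Lambda_2$, where $\Lambda_1$ and $\Lambda_2$ have indices $d_1$ and $d_2$ in the lattice of $E$.

Consider one sheet of $C$ over a small neighbourhood of a general point of the first factor, with coordinates $\tau,z_1,\dots,z_{n-1}$. A positive basis of $\Lambda_2$ is obtained from the basis $(\tau,1)$ of $\Lambda_1$ by a constant matrix $t\gamma$, where $t>0$ is rational and $\gamma$ is integral and primitive. Put $m=\det\gamma$. The matrix $d_1t\gamma$ is integral of determinant $d_1d_2$, so $m$ divides $d_1d_2$.

The point $p_i'$ is represented by $z_i+r_i+s_i\tau$, with $r_i$ and $s_i$ rational constants. The normalised coordinates of the second curve are therefore
$$\gamma\tau\qquad\text{and}\qquad\frac{z_i+r_i+s_i\tau}{t\,j(\gamma,\tau)}.$$
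Hence the pull-back of $\omega_{F'}$ from the second factor is
$$m\,t^{1-n}\,j(\gamma,\tau)^{-k}F'(\gamma\tau)\;d\tau\wedge dz_1\wedge\dots\wedge dz_{n-1}.$$

Since $C$ is irreducible, $m$ and $t$ are the same on all sheets. The class of $\gamma$ modulo $SL_2(\mathbf Z)$ corresponds to the sublattice $t^{-1}\Lambda_2\subset\Lambda_1$, which has cyclic quotient of order $m$. The monodromy of the first factor acts on $\Lambda_1$ through all of $SL_2(\mathbf Z)$, and so permutes such sublattices transitively. Each of them therefore occurs on the same number of sheets. It follows that the trace of $\omega_{F'}$ down to the first factor is a positive multiple of $\omega_{P_mF'}$. □

We refer to $m$ as the *level* of $C$. It is at most $\lfloor (d_1+d_2)^2/4\rfloor$.

**Lemma 1.4.** *Let $2\le e\le d$.*

*i) For each component $V$ of $Z_{k,1,e}$ there are numbers $c_m(V)\ge0$ such that, for all $\alpha$,*
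$$\int_V\beta_\alpha=\sum_{m=1}^{\lfloor e^2/4\rfloor}c_m(V)\,\alpha(P_m).$$

*ii) For some component $V$ one has $c_m(V)>0$ for $m=\lfloor e^2/4\rfloor$.*

PROOF: We have $\int_V\beta_\alpha=\int_{\xi^*[V]}\omega_\alpha$, and $\xi^*[V]$ is a cycle class of dimension $n$. By (1.2), the part of $\xi^{-1}(V)$ lying in $U\times U$ is contained in $I$, with $d_1+d_2=e$. Over $U\times U$ the intersection thus has the expected dimension, and each of its components occurs with positive multiplicity [Fu: Prop. 7.1].

Consequently $\xi^*[V]$ is the sum of a positive combination of the isogeny correspondences contained in $\xi^{-1}(V)$ and a cycle supported outside $U\times U$. A component of the latter cycle fails to dominate one of the two factors, so $\omega_\alpha$ vanishes on it. Now i) follows from (1.3).

For ii) put $d_1=\lfloor e/2\rfloor$ and $d_2=e-d_1$. Let $E=\mathbf C/(\mathbf Z+\mathbf Z\tau)$, and let $E_1$ and $E_2$ be given by the sublattices $d_1\mathbf Z+\mathbf Z\tau$ and $\mathbf Z+d_2\mathbf Z\tau$. Choose distinct points $q_1,\dots,q_n\in E$, and points $p_i\in E_1$ and $p_i'\in E_2$ above them.

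Attach a projective line to $E$ at each $q_i$. Above this line put a double cover, branched at two points, which joins $p_i$ to $p_i'$. At each of the other $e-2$ points above $q_i$ put a copy of the line. The result is a simply branched admissible cover of degree $e$ with stable model $E_1\cup E_2$. Letting the data vary, we find an isogeny correspondence of level $d_1d_2=\lfloor e^2/4\rfloor$ inside $\xi^{-1}(V)$ for some component $V$. □

We can now choose the class that will be used in the rest of the paper.

**Proposition 1.5.** *Let $d\ge2$ and $k=12\lfloor d^2/4\rfloor$. There is a class $\beta=\beta_\alpha$ such that, for every $2\le e\le d$, the integral $\int_V\beta$ is real and non-negative for all components $V$ of $Z_{k,1,e}$, and positive for at least one of them.*

PROOF: By (0.3) we may choose $\alpha$ with $\alpha(P_m)=1$ for all $m\le\lfloor d^2/4\rfloor$. Then apply (1.4). □

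The same computation says something about smooth curves. Recall that the tautological ring of $\mathcal M_k$ vanishes in codimension $k-1$ [Lo].

**Corollary 1.6.** *If $k$ is even and $\dim S_k\ge\lfloor d^2/4\rfloor$, then the classes of $Z_{k,1,2},\dots,Z_{k,1,d}$ are linearly independent in $H^{2k-2}(\mathcal M_k)$.*

PROOF: A class on $\overline{\mathcal M}_k$ that vanishes on $\mathcal M_k$ is a sum of push-forwards under the gluing maps of the boundary divisors [De: 8.2.8]. By (1.1) it is orthogonal to every $\beta_\alpha$.

Given a non-trivial combination of our cycles, let $e$ be the largest degree occurring in it. Choose $\alpha$ with $\alpha(P_m)=1$ for $m=\lfloor e^2/4\rfloor$ and $\alpha(P_m)=0$ for all smaller $m$. By (1.4), the combination is not orthogonal to $\beta_\alpha$. □

## 2. Covers which acquire a tail

Fix an even $k\ge12$, a class $\beta=\beta_\alpha$ on $\overline{\mathcal M}_k$, and $g>k$. Let
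$$\iota\colon\overline{\mathcal M}_{k,1}\times\overline{\mathcal M}_{g-k,1}\to\overline{\mathcal M}_g$$
be the gluing map. On its source, let $p$ be the first projection followed by the forgetful map to $\overline{\mathcal M}_k$, and let $q$ be the second projection.

**Definition 2.1.** *The* weight *of an irreducible closed substack $W$ of $\overline{\mathcal M}_{k,1}\times\overline{\mathcal M}_{g-k,1}$ of dimension $2k-2+m$, where $m\ge0$, is*
$$w(W)=\int_Wp^*\beta\cdot q^*\kappa^m.$$

**Lemma 2.2.** *i) We have $w(W)=0$ if $p(W)$ lies in the boundary, if $\dim p(W)<2k-2$, or if $\dim q(W)<m$.*

*ii) If $\dim p(W)=2k-2$, then $w(W)=c\int_{p(W)}\beta$ with $c\ge0$. Moreover $c>0$ if $q$ is generically finite on a general fibre of $W\to p(W)$.*

*iii) Let $Z$ be an effective cycle of dimension $N\ge2k-1$ on $\overline{\mathcal M}_g$ with no component in the boundary. Suppose that all components of $\iota^{-1}(Z)$ have non-negative weight, and that one has positive weight. Then the class of $Z$ is not tautological.*

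PROOF: The weight is the integral of $\beta$ over $p_*(q^*\kappa^m\cap[W])$, a cycle class of dimension $2k-2$ supported on $p(W)$. Together with (1.1) this gives i).

In case ii) that class is $c\,[p(W)]$, where $c$ is the degree of $q^*\kappa^m$ on a general fibre. The assertions on $c$ follow from the ampleness of $\kappa$.

As for iii), the map $\iota$ is locally the embedding of a smooth branch of the boundary. Hence $\iota^*Z=\sum n_W[W]$, where $W$ runs over the components of $\iota^{-1}(Z)$, all of dimension $N-1$, and every $n_W$ is positive. Our assumption gives
$$\int_{\iota^*Z}p^*\beta\cdot q^*\kappa^{m}>0,\qquad m=N-2k+1.$$
If $Z$ were tautological, $\iota^*Z$ would be a sum of classes $u\otimes v$ with $u$ tautological. The push-forward of $u$ to $\overline{\mathcal M}_k$ is tautological, and hence orthogonal to $\beta$ by (1.1). The integral would then be zero. □

We now go through the boundary divisors of the Hurwitz space. Many of them produce a tail of genus $k$, but the weight is blind to all but one kind.

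**Proposition 2.3.** *Let $h\ge1$, suppose that $Z_{g,h,d}$ has dimension at least $2k-1$, and let $W$ be a component of $\iota^{-1}(Z_{g,h,d})$ with $w(W)\ne0$. Then $p(W)$ is a component of $Z_{k,1,e}$ for some $2\le e\le d$. If $h\ge2$, one can take $e=2$.*

PROOF: Above a separating node of $X^{st}$ there is a separating node of $X$. So $\iota^{-1}(Z_{g,h,d})$ is the union of the images of the cut divisors. These have the same dimension as $W$, and hence $W$ is the image of a cut divisor $D$ under a generically finite map.

Let $f\colon X\to Y$ be a general point of $D$. Then $Y$ is the union of two smooth curves $Y_1$ and $Y_2$ meeting at a point $y$. By (2.2 i) the tail of genus $k$ is a smooth curve $T$. We view $T$ as a component of $X$, say above $Y_1$. Let $e$ be the degree of $T\to Y_1$ and $h_1$ the genus of $Y_1$.

*Suppose that $e=1$.* Then $T\cong Y_1$, so the map $D\to\overline{\mathcal M}_k$ is the composite of $\delta$, a projection and a forgetful map. By (0.2), the push-forward of $K^m$ to $\overline{\mathcal M}_k$ is tautological. Then (1.1) gives $w(W)=0$, contrary to assumption. From now on $e\ge2$.

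*Suppose that $h_1=0$.* The fibre above $y$ contributes at most $e-1$ to the ramification of $T\to Y_1$. So this map has at least $2k+e-1$ other branch points. As $f$ is simply branched, no other component of $X$ is ramified above them.

We may therefore move these points, and $T$ with them, without changing the rest of $X$. The group of automorphisms of $(Y_1,y)$ has dimension 2, so the fibres of $D\to\overline{\mathcal M}_{g-k,1}$ have dimension at least $2k+e-3>2k-2$. Hence $\dim q(W)<m$, and again $w(W)=0$.

*It remains to consider $h_1\ge1$.* Let $r$ be the number of branch points of $T\to Y_1$, including $y$ if it is one. The Riemann–Hurwitz formula gives $r\le2k-2-e(2h_1-2)$, whence
$$\dim p(W)\le3h_1-3+r\le2k-2-(2e-3)(h_1-1).$$
By (2.2 i) we must have $h_1=1$ and $\dim p(W)=r=2k-2$. Thus $T\to Y_1$ is simply branched, and $p(W)$ is a component of $Z_{k,1,e}$.

Finally let $h\ge2$. Then $Y_2$ has positive genus, so no component above $Y_2$ is contracted in $X^{st}$. Every point of $T$ above $y$ is therefore a node of $X^{st}$. As $T$ is a tail, there is only one such point. So $T\to Y_1$ is both totally ramified above $y$ and simply branched, which forces $e=2$. □

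**Remark:** The case $e=1$ really occurs when $h\ge k$, and then $p(W)$ is all of $\overline{\mathcal M}_k$. It is because of this case that we test the second factor with a tautological ample class rather than an arbitrary one.

## 3. On Lian's conjecture

To apply (2.2 iii) it only remains to exhibit one degenerate cover of positive weight.

**Theorem 3.1.** *Let $d\ge2$. The class of $Z_{g,h,d}$ in the cohomology of $\overline{\mathcal M}_g$, and hence also in its Chow ring, is not tautological in the following cases:*

*i) $h\ge2$ and $g\ge d(h-1)+12$;*

*ii) $h=1$ and $g\ge12\lfloor d^2/4\rfloor$.*

PROOF: For i) we take $k=12$, together with the class $\beta$ which (1.5) provides for degree 2. Let $V$ be a component of $Z_{12,1,2}$ with $\int_V\beta>0$. The assumption on $g$ says that the even number $b$ is at least 22. In particular, $Z_{g,h,d}$ has dimension at least $25$. By (2.3), (2.2 ii) and (1.5), all components of $\iota^{-1}(Z_{g,h,d})$ have non-negative weight.

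Let $T\to Y_1$ be a double cover corresponding to a general point of $V$, and let $y_1$ be one of its 22 branch points. Let $X_2\to Y_2$ be a connected, simply branched cover of degree $d$ of a curve of genus $h-1$, with $b-20\ge 2$ branch points, and let $y_2$ be one of these. Such a cover exists because $h-1\ge1$. Indeed, we may send one of the standard handle generators to a $d$-cycle, the others to the identity, and all the loops around the branch points to the same transposition.

Glue $y_1$ to $y_2$. Above this node, glue the ramification point of $T$ to that of $X_2$. At each of the other $d-2$ points of $X_2$ above $y_2$, attach a copy of $(Y_1,y_1)$. We obtain a connected admissible cover of degree $d$ of a curve of genus $h$, with $21+(b-21)=b$ simple branch points. It thus belongs to $\overline{\mathcal H}_{g,h,d}$.

Let $D$ be the cut divisor through this cover that cuts off $T$, and let $W$ be its image. On $D$ the covers of $Y_1$ and $Y_2$ vary independently, so $p(W)=V$. Both $T$ and $X_2$ have genus at least 2. They are therefore components of the stable model, and they determine their maps to $Y_1$ and $Y_2$ up to finitely many choices.

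It follows that $D\to W$ is generically finite, so that $W$ is a component of $\iota^{-1}(Z_{g,h,d})$. It also follows that $q$ is generically finite on a general fibre of $W\to V$. By (2.2 ii) we have $w(W)>0$, and (2.2 iii) proves i).

For ii) we take $k=12\lfloor d^2/4\rfloor$, together with the class $\beta$ which (1.5) provides for degree $d$. If $g=k$, then $\beta$ has positive integral over $Z_{g,1,d}$, and (1.1) applies.

Let $g>k$, so that $Z_{g,1,d}$ has dimension $2g-2\ge2k$. As before, all weights are non-negative. Let $V$ be a component of $Z_{k,1,d}$ with $\int_V\beta>0$. Let $T\to Y_1$ correspond to a general point of $V$, and let $y_1$ be one of its branch points. Let $X_2\to Y_2=\mathbf P^1$ be a double cover of genus $g-k$, with a branch point $y_2$.

Glue $y_1$ to $y_2$, and glue the two ramification points above them. Attach a copy of $Y_2$ at each of the remaining points of $T$ above $y_1$. This gives a point of $\overline{\mathcal H}_{g,1,d}$ with stable model $T\cup X_2$.

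The image $W$ of the corresponding cut divisor is a product. Its first factor is generically finite over $V$. Its second factor is the locus of double covers of $\mathbf P^1$ of genus $g-k$ with a marked ramification point, which has dimension $2(g-k)-1$. Thus $W$ has dimension $2g-3$ and is a component of $\iota^{-1}(Z_{g,1,d})$. It has positive weight by (2.2 ii), and we conclude by (2.2 iii). □

**Remark:** For $h=1$ and a degree $d$ for which the $d$-th coefficient of $\eta^{48}$ is known to be non-zero, the bound $g\ge12$ of [Li] is better than ours. We do not know whether a bound independent of $d$ holds unconditionally in that case.

Let us compare this argument with the one in [Li]. There the case $h=1$ is handled in weight 12. The space $S_{12}$ is a line, so the Hecke operators coming from the various isogenies are scalars, and these might cancel. By raising the weight we make the operators linearly independent, and then it is enough to know that their coefficients are non-negative.

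To raise the genus of the target, [Li] attaches $d$ elliptic tails above a single node. This is an excess intersection, and the attaching points are kept as markings. We instead cut off one large tail, which carries all the non-tautological information. As only one node is involved, the intersection is proper, and the rest of the curve needs only to be tested against an ample class.

## 4. Galois covers and some examples

The criterion (2.2 iii) applies equally well to curves with a group action. Let $G$ be a finite group containing an involution $\sigma$. Let $X_0$ be a smooth connected curve of genus at least 2 with a faithful action of $G$, and let $x_0$ be a point with stabiliser $\langle\sigma\rangle$.

Take $k=12$, $\beta$ and $V$ as in the proof of (3.1 i). Let $T$ be a general member of $V$, on which we let $\sigma$ act as the bielliptic involution, and let $x\in T$ be a fixed point. Glue the induced curve $G\times_{\langle\sigma\rangle}T$ to $X_0$ by identifying the orbits of $x$ and $x_0$.

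The stabiliser of each node acts by $-1$ on both branches, so the resulting stable curve can be smoothed equivariantly [Ek: Prop. 2.2]. Let $Z\subset\overline{\mathcal M}_g$ be the closure of the irreducible family of smooth $G$-curves that contains these smoothings. The quotients of its members have genus $g(X_0/G)+1$. Every group of even order, together with every positive quotient genus, occurs in this way.

**Theorem 4.1.** *The class of $Z$ is not tautological.*

PROOF: Let $W$ be a component of $\iota^{-1}(Z)$ of non-zero weight. As in (2.3), it is the image of a cut divisor, now in the stack of admissible $G$-covers, and its general point has a smooth tail $T'$ of genus 12. The stabiliser of $T'$ fixes the point of attachment. It is therefore cyclic, say of order $e$, and the quotient map $T'\to Y_1$ is totally ramified at that point.

The case $e=1$ is excluded by (0.2), exactly as before. If $Y_1$ has positive genus, the dimension count of (2.3) shows that $e=2$ and that $p(W)$ is a component of $Z_{12,1,2}$. Then $w(W)\ge0$.

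Suppose that $Y_1$ is rational, and let $r$ be the number of branch points of $T'\to Y_1$. Each of them contributes at least $e/2$ to the ramification, so $22+2e\ge re/2$. Hence $\dim p(W)\le r-3\le44/e+1$, which is less than 22 when $e\ge3$.

If $e=2$, then $p_*(q^*\kappa^m\cap[W])$ is a divisor class on the closure of the hyperelliptic locus, which has dimension 23. The open hyperelliptic locus has coarse space $\mathcal M_{0,26}/S_{26}$, and so has no non-zero rational divisor classes. Our class is thus supported in the boundary, and $w(W)=0$ by (1.1). So $Y_1$ cannot be rational.

All weights are therefore non-negative. The cut divisor through the curve constructed above has positive weight by (2.2 ii), since $T$ and $X_0$ have finite automorphism groups. Now apply (2.2 iii). □

We end with covers of the line. For $\mu=(\mu_1,\dots,\mu_b)\in G^b$, let $\overline{\mathcal H}_{G,\mu}$ be the stack, studied in [Sc-vZ], of connected admissible $G$-covers of a $b$-pointed curve of genus 0, with a chosen point $p_i$ of local monodromy $\mu_i$ above the $i$-th marking. Marking all the translates $ap_i$, for $a\in G/\langle\mu_i\rangle$, gives a map $\phi$ to a space $\overline{\mathcal M}_{g,r}$.

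When $G$ has order 2, the class $\phi_*[\overline{\mathcal H}_{G,\mu}]$ is tautological by [Fa-Pa1]. In general its support is only a union of components of one of the loci considered there, and this makes a difference already for $G=\mathbf Z/4$.

**Theorem 4.2.** *Let $G$ have even order greater than 2. Let $(\sigma,\nu_1,\dots,\nu_s)$, with $s\ge3$, be a generating system of $G$ with product 1 in which $\sigma$ is an involution. Put*
$$\mu=(\sigma,\sigma,\sigma,\underbrace{1,\dots,1}_{10},\nu_1,\dots,\nu_s).$$
*Then $\phi_*[\overline{\mathcal H}_{G,\mu}]$ is not tautological.*

PROOF: Let $L$ be the set of the 23 markings $p_i$ and $\sigma p_i$ with $i\le13$. Its stabiliser in $G$ is $\langle\sigma\rangle$, and its distinct translates are disjoint. Choose $a\notin\langle\sigma\rangle$. Let $A$ be the stable graph with two vertices of genus 1, carrying the markings $L$ and $aL$, each joined by one edge to a third vertex that carries all the other markings.

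A stable curve has at most one node that cuts off a tail of genus 1 with markings exactly $L$. If a member of $\overline{\mathcal H}_{G,\mu}$ has such a tail, the tail therefore has stabiliser $\langle\sigma\rangle$, and its translates are pairwise disjoint. Its translate by $a$ is the tail with markings $aL$. In particular, the two edges of $A$ always lie in the same orbit.

Hence the covers of type $A$ are parametrised by $H_1\times H_2$. Here $H_1$ is the 11-dimensional stack of admissible double covers of genus 1 with four marked ramification points and ten further marked points. The factor $H_2=\overline{\mathcal H}_{G,(\sigma,\nu_1,\dots,\nu_s)}$ is non-empty of dimension $s-2$.

This locus has codimension 1, while $A$ has two edges. By the excess formula [Sc-vZ: Theorem 4.9], the pull-back of our class under the gluing map of $A$ is, up to a positive factor, the push-forward of $-\psi-\psi'$ from $H_1\times H_2$. Here $\psi$ and $\psi'$ are the cotangent classes at the node on $H_1$ and on $H_2$.

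Let $F\in S_{12}$ be non-zero. On the first vertex of $A$ take the form $\omega_F$, pulled back by the map to $\overline{\mathcal M}_{1,11}$ that remembers $p_4,\dots,p_{13}$ and the node. On the second vertex take $\overline{\omega_F}$, pulled back by means of $ap_4,\dots,ap_{13}$ and the node. On the third take $\kappa^{s-3}$.

As $a$ identifies the two tails, both forms are pulled back to $H_1$ by one and the same generically finite map. Their product thus has top degree on $H_1$ and non-zero integral. It annihilates $\psi$, and also the part of $\kappa$ contributed by the remaining tails. The pairing is therefore a non-zero multiple of
$$\int_{H_2}\psi'\kappa^{s-3}.$$
This is a positive multiple of the corresponding integral on $\overline{\mathcal M}_{0,s+1}$, which is positive because $\kappa$ is ample and $\psi'$ is non-zero and effective.

So the pull-back of our class has a non-zero Künneth component of odd degree on the first vertex, and the class cannot be tautological. □

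**Example:** For $G=\mathbf Z/4$, written additively, one may take $\sigma=2$ and $(\nu_1,\nu_2,\nu_3)=(1,3,2)$. This gives a non-tautological locus of pointed cyclic covers of the line, of genus 4.
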